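\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}

\title{A short proof of the Erd\H{o}s-Ko-Rado Theorem\\
for uniform partition systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two partitions of a set are {\em $t$-intersecting} if they share at least
$t$ classes. Meagher and Moura proved that the largest $t$-intersecting
systems of partitions into $k$ classes of size $c$ are exactly the trivial
ones. Their result holds for all $c$ and $k$ when $t=1$, and for suitably
large parameters when $t>1$.

We prove both statements with one counting argument, which works for every
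$k$ whenever $c>t$. We give each set of classes a weight and examine a
single set of maximum weight. This yields the bound and the uniqueness of
the extremal system together, and perfect matchings need no separate
treatment. The same argument applies to packings.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{intro}

The Erd\H{o}s-Ko-Rado Theorem~\cite{EKR} describes the largest intersecting
systems of sets. Together with Sperner's Theorem, it determines the optimal
binary covering arrays. Over larger alphabets the rows of a covering array
correspond to partitions, and this led Meagher~\cite{thesis} to develop an
extremal theory of partition systems. We take as the main theorem
of~\cite{thesis} its Erd\H{o}s-Ko-Rado Theorem for uniform partitions, which
was published jointly with Moura~\cite{MM}. It has two parts, restated below
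as Theorems~\ref{thm:t1} and~\ref{thm:largen}, and we give a simpler proof
of both.

The proof in~\cite{thesis,MM} is short for classes of size $c\geq 3$. For
$c=2$, where the partitions are the perfect matchings of a complete graph,
it needs five further lemmas, four inductions and a division into cases by
the size of the smallest blocking set. Godsil and Meagher~\cite{GM} and
Lindzey~\cite{L1} gave algebraic proofs for perfect matchings, and Filmus
and Lindzey~\cite{FL} simplified the algebraic proof of uniqueness. These
proofs rely on the eigenspaces of the perfect matching association scheme.
For $t=1$, the bound alone follows quickly from a $1$-factorization of the
complete uniform hypergraph~\cite[Chapter~8]{thesis}, but that argument does
not identify the extremal systems. For general $t$, Kupavskii~\cite{K} used
spread families to prove the theorem, with a stability statement, when
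$c\geq 3$ and $k\geq\max\{2t,1000\}$. Cross-intersecting versions are given
by Yao, Cao and Zhang~\cite{YCZ}.

Our proof has one lemma, uses no induction and quotes no earlier result. Its
ingredients have precedents. Extending a set of classes by a class of a
partition that it fails to meet is the kernel method of Hajnal and
Rothschild~\cite{HR}, as used in~\cite{MM}. Counting a system through the
$t$-subsets of a set that meets every member in $t$ elements is the standard
$t$-cover method (see~\cite{WL}). Choosing a set that is extremal for a
rescaled degree is the basic step in the theory of spread
families~\cite{ALWZ,K,KZ}, where the scale is geometric. Our contribution is
the scale in Definition~\ref{defn:weight}. With it, one extremal choice
proves the exact result, even for $c=2$ and small $k$.

\subsubsection*{Overview of the Document}

In Section~\ref{sec:statements}, we fix notation, state the theorems and
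reduce them to a single statement. This statement is proved in
Section~\ref{sec:proof}, which completes the proof of the main theorem.
Sections~\ref{sec:small} and~\ref{sec:packings} reuse the argument for
smaller classes and for packings. Section~\ref{sec:conclusion} contains two
questions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intersecting Partitions}\label{sec:statements}

Let $c,k$ be positive integers and let $n=ck$. We write $\UU^n_k$ for the
set of partitions of $\{1,\dots,n\}$ into $k$ classes of size $c$, and we
regard a partition as the set of its classes. With $c$ fixed, put $u_0=1$
and $u_j=|\UU^{cj}_j|$ for $j\geq 1$. Then any $s$ disjoint $c$-sets occur
together in exactly $u_{k-s}$ partitions from $\UU^n_k$. Choosing the class
that contains the element $1$ shows that, for $c,j\geq 2$,
\begin{equation}\label{eq:ratio}
\frac{u_j}{u_{j-1}}=\binom{cj-1}{c-1}\geq cj-1 .
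\end{equation}
We will also use the fact that two distinct partitions of one set into $m$
classes share at most $m-2$ classes, since any $m-1$ classes determine the
last.

\begin{defn}[{\em $t$-Intersecting Partition System}]
Let $1\leq t\leq k$. A system $\PP\subseteq\UU^n_k$ is {\em
$t$-intersecting} if any two of its partitions share at least $t$ classes.
It is {\em trivially $t$-intersecting} if it consists of all $u_{k-t}$
partitions that contain $t$ given disjoint $c$-sets.
\end{defn}

The two parts of the theorem of Meagher and Moura are as follows.

\begin{thm}[{\cite[Theorem 7.2.3]{thesis}}]\label{thm:t1}
Let $c,k$ be positive integers. Every $1$-intersecting system
$\PP\subseteq\UU^{ck}_k$ has $|\PP|\leq u_{k-1}$, with equality if and only
if $\PP$ is trivially $1$-intersecting.
\end{thm}

\begin{thm}[{\cite[Theorem 7.2.4]{thesis}}]\label{thm:largen}
There are functions $n_0(k,t)$ and $n_1(c,t)$ with the following property.
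Let $1\leq t\leq k$ and $n=ck$. Assume either that $n\geq n_0(k,t)$, or that
$c\geq t+2$ and $n\geq n_1(c,t)$. Then every $t$-intersecting system
$\PP\subseteq\UU^n_k$ has $|\PP|\leq u_{k-t}$, with equality if and only if
$\PP$ is trivially $t$-intersecting.
\end{thm}

We will prove one statement that contains both.

\begin{thm}\label{thm:main}
Let $c,k,t$ be positive integers with $t\leq k$ and $t<c$. Every
$t$-intersecting system $\PP\subseteq\UU^{ck}_k$ has $|\PP|\leq u_{k-t}$,
with equality if and only if $\PP$ is trivially $t$-intersecting.
\end{thm}

For $c\geq 2$, Theorem~\ref{thm:t1} is the case $t=1$, and for $c=1$ there
is only one partition. Theorem~\ref{thm:largen} follows with
$n_0(k,t)=k(t+1)$ and $n_1(c,t)=1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Erd\H{o}s-Ko-Rado Theorem for Partitions for $c>t$}
\label{sec:proof}

Throughout this section, $c>t$ and $\PP\subseteq\UU^{ck}_k$ is a non-empty
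$t$-intersecting system. If $k\leq t+1$, then $\PP$ consists of one
partition and $u_{k-t}=1$, so Theorem~\ref{thm:main} holds. Thus we assume
that $k\geq t+2$.

For a set of classes $S$, let $\PP_S=\{P\in\PP : S\subseteq P\}$. We call
$S$ a {\em $t$-blocking set} if $|S\cap Q|\geq t$ for all $Q\in\PP$.

\begin{defn}[{\em Weight}]\label{defn:weight}
A set $S$ of $s$ classes is {\em admissible} if $\PP_S\neq\emptyset$,
$s\geq t$ and $s\neq k-1$. The {\em weight} of an admissible set is
\[
w(S)=\frac{|\PP_S|}{\binom{s}{t}\,u_{k-s}} .
\]
\end{defn}

Every partition in $\PP$ is admissible, and so is each of its $t$-subsets.
The size $k-1$ is left out because $k-1$ classes already determine a
partition.

\begin{lemma}\label{lem:extend}
If $S$ is admissible and is not a $t$-blocking set, then there is an
admissible set $S'$ with $|S'|>|S|$ and $w(S')\geq w(S)$.
\end{lemma}

\begin{proof}
Let $s=|S|$ and $j=k-s$. Every partition in $\PP$ is a $t$-blocking set, so
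$j\neq0$, and hence $j\geq 2$. Choose $Q\in\PP$ with $|S\cap Q|<t$. Let $C$
be the set of classes of $Q$ that lie within the $cj$ elements not covered
by $S$, so $|C|\leq j$. A partition in $\PP_S$ shares at least $t$ classes
with $Q$, and each shared class is in $S$ or in $C$. Therefore,
\begin{equation}\label{eq:meet}
|P\cap C|\geq t-|S\cap Q|\geq 1 \qquad\mbox{for all } P\in\PP_S .
\end{equation}

\noindent{\bf Case 1.} $j=2$.

A class of $C$ extends $S$ to exactly one partition. If $C$ has two classes,
then they both give the partition $S\cup C$. So, by~(\ref{eq:meet}), $\PP_S$
consists of a single partition, which we take as $S'$. Then
$w(S')\geq w(S)$ is equivalent to
\begin{equation}\label{eq:need1}
\binom{k}{t}\Big/\binom{k-2}{t}\leq u_2 .
\end{equation}
Since $k\geq t+2$ and $c\geq t+1$, the left side is
\[
\frac{k}{k-t}\cdot\frac{k-1}{k-t-1}
\leq\frac{(t+2)(t+1)}{2}\leq\binom{c+1}{c-1}\leq\binom{2c-1}{c-1}=u_2 .
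\]

\noindent{\bf Case 2.} $j\geq 3$.

Put $h=j$ if $s>t$, and $h=j-1$ if $s=t$. We claim that there is a set of at
most $h$ classes of $C$ that meets every partition in $\PP_S$.
By~(\ref{eq:meet}), $C$ itself will do unless $s=t$ and $|C|=j$. In that
event, $S$ and $Q\setminus C$ are distinct partitions of the same set into
$t$ classes, so $|S\cap Q|\leq t-2$. Then, by~(\ref{eq:meet}), every
partition in $\PP_S$ contains two classes of $C$, and we may discard any one
class from $C$. This proves the claim.

It follows that some $B\in C$ is a class of at least $|\PP_S|/h$ partitions
in $\PP_S$. The set $S'=S\cup\{B\}$ is admissible, since $s+1\leq k-2$. By
the definition of the weight, $w(S')\geq w(S)$ provided that
\begin{equation}\label{eq:need2}
h\cdot\frac{s+1}{s+1-t}\leq\frac{u_j}{u_{j-1}} .
\end{equation}
If $s=t$, then the left side is $(j-1)(t+1)\leq (j-1)c$. If $s>t$, then it
is at most $j(t+2)/2\leq j(c+1)/2$. Both of these are at most $cj-1$,
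so~(\ref{eq:need2}) follows from~(\ref{eq:ratio}).
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Among the admissible sets of maximum weight, choose a set $S$ of largest
size, and let $s=|S|$. By Lemma~\ref{lem:extend}, $S$ is a $t$-blocking set.

If $s=t$, then every partition in $\PP$ contains $S$. So
$|\PP|\leq u_{k-t}$, with equality exactly when $\PP$ is the trivially
$t$-intersecting system given by $S$.

If $s>t$, then every partition in $\PP$ contains at least one $t$-subset $T$
of $S$, and the partitions in the non-empty system $\PP_S$ contain more than
one. Each such $T$ is admissible, so
$|\PP_T|=w(T)\,u_{k-t}\leq w(S)\,u_{k-t}$. Summing over these $T$ gives
\[
|\PP|<\sum_{T}|\PP_T|\leq\binom{s}{t}\,w(S)\,u_{k-t}
=\frac{|\PP_S|}{u_{k-s}}\,u_{k-t}\leq u_{k-t}. \qedhere
\]
\end{proof}

\begin{exmp}
For intersecting perfect matchings ($c=2$ and $t=1$), the weight of a set
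$S$ of edges is the proportion of its completions that lie in $\PP$, divided
by $|S|$. Inequality~(\ref{eq:need1}) reads $k\leq 3(k-2)$.
Inequality~(\ref{eq:need2}) reads $2(j-1)\leq 2j-1$ for $s=1$, and follows
from $\frac32 j\leq 2j-1$ for $s\geq 2$. These three inequalities are the
only estimates that the lemma needs.
\end{exmp}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Partitions with Smaller Classes}\label{sec:small}

The hypothesis $c>t$ was used only to verify Inequalities~(\ref{eq:need1})
and~(\ref{eq:need2}). They also hold in a second range, which includes all
$c\geq 3$ and $k\geq 2t$. This range overlaps with the results of~\cite{K}
and~\cite{YCZ}; we include it to show that it needs no further idea.

\begin{prop}\label{prop:small}
Let $c,k,t$ be positive integers with $t\leq k$ and $(c-2)(k-t)\geq t$. Then
the conclusion of Theorem~\ref{thm:main} holds.
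\end{prop}

\begin{proof}
Put $m=k-t$ and $\lambda=c-1$. The hypothesis gives $\lambda\geq 2$ and
$k\leq\lambda m$, and as before we may assume that $m\geq 2$. For $j\geq 2$,
\[
\frac{u_j}{u_{j-1}}=\binom{cj-1}{c-1}\geq\binom{cj-1}{2}
\geq\frac{(\lambda j)^2}{2}.
\]
The left side of~(\ref{eq:need1}) is
$\frac{k(k-1)}{m(m-1)}\leq 2\lambda^2\leq u_2$. In~(\ref{eq:need2}), the
positive integers $s+1-t$ and $j$ have sum $m+1$, so their product is at
least $m$. Thus the left side of~(\ref{eq:need2}) is at most
$j^2k/m\leq\lambda j^2\leq(\lambda j)^2/2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intersecting Packing Systems}\label{sec:packings}

Let $n=ck+r$ with $0\leq r<c$. A {\em maximum $(n,c)$-packing} is a set of
$k$ disjoint $c$-subsets of $\{1,\dots,n\}$. Let $p_j$ be the number of
maximum $(cj+r,c)$-packings, with $p_0=1$. The terms $t$-intersecting and
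trivially $t$-intersecting are defined as for partitions.

In~\cite[Section~7.3]{thesis}, the analogues of Theorems~\ref{thm:t1}
and~\ref{thm:largen} for packings are stated without proof. Both follow from
the next theorem: the case $c=1$ is again trivial, and $n\geq(k+1)(t+1)$
forces $c>t$.

\begin{thm}
Let $c,k,t$ be positive integers with $t\leq k$ and $t<c$, and let $n=ck+r$
with $0\leq r<c$. Every $t$-intersecting system $\PP$ of maximum
$(n,c)$-packings has $|\PP|\leq p_{k-t}$, with equality if and only if $\PP$
is trivially $t$-intersecting.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, we may assume that $r\geq 1$. Counting packings
with one marked $c$-set shows that, for all $j\geq 1$,
\[
\frac{p_j}{p_{j-1}}=\frac1j\binom{cj+r}{c}\geq\frac1j\binom{cj+1}{c}
=\frac{cj+1}{cj}\binom{cj}{c-1}>cj .
\]
In Definition~\ref{defn:weight}, replace $u_{k-s}$ by $p_{k-s}$ and allow
the size $s=k-1$. Suppose that $S$ is admissible and not $t$-blocking, so
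$j=k-s\geq 1$. Choose $Q$ as in Lemma~\ref{lem:extend}, and let $C$ be the
set of members of $Q$ that lie within the $cj+r$ elements not covered by
$S$. Then $|C|\leq j$ and~(\ref{eq:meet}) holds, so some $B\in C$ lies in at
least $|\PP_S|/j$ packings in $\PP_S$. Hence
\[
\frac{w(S\cup\{B\})}{w(S)}\geq\frac1j\cdot\frac{s+1-t}{s+1}\cdot cj
\geq\frac{c}{t+1}\geq 1 .
\]
Thus Lemma~\ref{lem:extend} holds for packings, and the proof of
Theorem~\ref{thm:main} applies with $p$ in place of $u$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:conclusion}

Both parts of the theorem of Meagher and Moura follow from one fact: a
largest set of maximum weight is a $t$-blocking set. Some restriction on the
parameters is necessary. As observed in~\cite[Section~7.4]{thesis}, if
$k=t+3$, then the partitions containing at least $t+1$ of $t+2$ given
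disjoint $c$-sets form a $t$-intersecting system of size $(t+2)u_2-(t+1)$.
For fixed $c\geq 2$ and large $t$, this exceeds $u_3$.

\subsection{Questions}

\begin{quest}
For $c=2$ and fixed $t\geq 2$, Lindzey~\cite{L2} proved the bound $u_{k-t}$
for large $k$ by algebraic methods. In this range,
Inequality~(\ref{eq:need2}) fails at $s=t$. Is there a modification of the
weight that gives a counting proof?
\end{quest}

\begin{quest}
Meagher and Moura conjecture that, for all parameters, some largest
$t$-intersecting system consists of the partitions containing at least $t+i$
of $t+2i$ given disjoint $c$-sets, for a suitable $i$. Can a weight of this
kind detect the extremal systems with $i>0$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang.
Improved bounds for the sunflower lemma.
{\em Ann. of Math.}, 194:795--815, 2021.

\bibitem{EKR} P.~Erd\H{o}s, C.~Ko and R.~Rado.
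Intersection theorems for systems of finite sets.
{\em Quart. J. Math. Oxford Ser. (2)}, 12:313--320, 1961.

\bibitem{FL} Y.~Filmus and N.~Lindzey.
Simple algebraic proofs of uniqueness for Erd\H{o}s-Ko-Rado theorems.
arXiv:2201.02887.

\bibitem{GM} C.~Godsil and K.~Meagher.
An algebraic proof of the Erd\H{o}s-Ko-Rado theorem for intersecting
families of perfect matchings. arXiv:1506.08770.

\bibitem{HR} A.~Hajnal and B.~Rothschild.
A generalization of the Erd\H{o}s-Ko-Rado theorem on finite set systems.
{\em J. Combin. Theory Ser. A}, 15:359--362, 1973.

\bibitem{K} A.~Kupavskii.
Erd\H{o}s-Ko-Rado type results for partitions via spread approximations.
arXiv:2309.00097.

\bibitem{KZ} A.~Kupavskii and D.~Zakharov.
Spread approximations for forbidden intersections problems.
{\em Adv. Math.}, 445:109653, 2024.

\bibitem{L1} N.~Lindzey.
Erd\H{o}s-Ko-Rado for perfect matchings. arXiv:1409.2057.

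\bibitem{L2} N.~Lindzey.
Intersecting families of perfect matchings. arXiv:1811.06160.

\bibitem{thesis} K.~Meagher.
{\em Covering arrays on graphs: qualitative independence graphs and extremal
set partition theory}. Ph.D. thesis, University of Ottawa, 2005.
arXiv:math/0701553.

\bibitem{MM} K.~Meagher and L.~Moura.
Erd\H{o}s-Ko-Rado theorems for uniform set-partition systems.
{\em Electron. J. Combin.}, 12:R40, 2005.

\bibitem{WL} J.~Wen and B.~Lv.
A unified approach to cross-intersection problems with applications to
Hilton-Milner type theorems and stability. arXiv:2607.03315.

\bibitem{YCZ} T.~Yao, M.~Cao and H.~Zhang.
Cross-intersection theorems for uniform partitions of finite sets.
arXiv:2509.17188.

\end{thebibliography}

\end{document}
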